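\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Metastable states in the Cahn-Hilliard equation]{Classification of metastable states in the Cahn-Hilliard equation on large tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

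\begin{abstract}
We classify the stable equilibria of the Cahn-Hilliard equation on a flat torus of large side length $L$ in dimensions $2\le d\le7$, for every mean value and without any assumption on the energy. A nonuniform stable state is either exactly one-dimensional, or it has a connected interface and energy $O(L^{d-1})$. In the second case the interface is close to a stable hypersurface of constant mean curvature. In three dimensions this leaves lamellae, droplets, cylinders, and surfaces of genus two or three. We also determine to leading order which directions carry a stable lamella, and deduce that the highest nonuniform stable state of mean $m$ has energy $\big(\frac{2(d-1)}{3d}(1-|m|)+o(1)\big)L^d/\log L$.
\end{abstract}
\maketitle

\section{Introduction}
We describe the states in which phase separation on a large torus can get trapped. The Cahn-Hilliard equation
\[
u_t=-\Delta(\Delta u-G'(u)),\qquad G(u)=\tfrac14(1-u^2)^2,
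\]
conserves the mean of $u$ and decreases the energy
\[
E(u)=\int_\Omega\frac12|\nabla u|^2+G(u)\,dx .
\]
Its long-time behavior, with or without a small noise, is therefore governed by the local minimizers of $E$ at fixed mean and by the barriers around them. Gelantalis and Westdickenberg \cite{GW} computed the barrier around one local minimizer, the uniform state, for mean values near $-1$. To understand the landscape as a whole, one has to know which other local minimizers exist.

On an interval, Carr, Gurtin, and Slemrod \cite{CGS} showed that local minimizers are monotone. In higher dimensions one can imagine many more candidates: arrays of droplets, undulating or perforated layers, or labyrinths held in place by the interaction of neighboring interfaces. We show that the only nonuniform stable states with a disconnected interface, or with energy above surface order, are exactly flat layers.

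\subsection{Stable states}
Let $\Omega=\R^d/L\Z^d$.

\begin{definition}
A \emph{stable state} is a smooth solution of $-\Delta u+G'(u)=\lambda$ on $\Omega$, for some $\lambda\in\R$, such that
\[
\int_\Omega|\nabla\varphi|^2+G''(u)\varphi^2\,dx\ge0\qquad\text{for all }\varphi\in H^1(\Omega)\text{ with }\int_\Omega\varphi\,dx=0 .
\]
A \emph{lamella} with normal $k$, where $k\in\Z^d$ is a primitive vector, is a nonconstant solution $u(x)=U(k\cdot x/|k|)$ for which $U$ has least period $L/|k|$.
\end{definition}

Every local minimizer of $E$ at fixed mean is a stable state. The uniform state $u\equiv m$ is stable exactly when $3m^2-1\ge-(2\pi/L)^2$. A lamella consists of one layer of each phase. Its interfaces are translates of the torus
\[
T_k:=k^\perp/(k^\perp\cap L\Z^d),\qquad |T_k|=|k|L^{d-1},
\]
which winds around $\Omega$ many times if $|k|$ is large. We write $\lambda_k$ for the first positive eigenvalue of $-\Delta$ on $T_k$. Minkowski's theorem, applied to the dual lattice, gives
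\begin{equation}\label{mink}
\lambda_k\lesssim |T_k|^{-2/(d-1)}\le L^{-2}.
\end{equation}

\subsection{Heuristics and relation to earlier work}
For large $L$, the energy of a function close to $\pm1$ is approximately $c_0=2\sqrt2/3$ times the area of its interface. A closed, two-sided, immersed hypersurface $S$ of constant mean curvature is called \emph{volume-preserving stable} if
\begin{equation}\label{cmc}
\int_S|\nabla\eta|^2-|A|^2\eta^2\ge0
\end{equation}
whenever $\int_S\eta=0$. Here $A$ is the second fundamental form, and we call $S$ \emph{planar} if $A\equiv0$. Testing with locally constant functions shows that a volume-preserving stable $S$ is connected or planar.

There are three obstacles to proving the same alternative for $E$. First, there is no energy bound of surface order: a lamella has energy close to $2c_0|k|L^{d-1}$, and we will see that it can be stable for $|k|\sim L/\log L$. Second, layers at distance of order $\log L$ attract each other strongly enough to compete with surface tension on the scale of the torus. Third, this competition makes undulating lamellae bifurcate from flat ones, and their stability is decided only at fourth order in their amplitude.

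The last point can be understood from the Toda energy
\[
\sum_i\int\frac12|\nabla\gamma_i|^2-e^{-(\gamma_{i+1}-\gamma_i)}\,dy,
\]
which models nearly flat layers at heights $\gamma_i(y)$. At a critical point, its second variation in the direction $(\partial_e^2\gamma_i)_i$ is
\begin{equation}\label{toda}
-\frac13\sum_i\int e^{-(\gamma_{i+1}-\gamma_i)}\big(\partial_e\gamma_{i+1}-\partial_e\gamma_i\big)^4\,dy\le0 .
\end{equation}
This choice of trial function is due to Laugesen and Pugh \cite{LP}, in the context of thin films. Since the amplitude may be arbitrarily small, an approximation of $E$ with an error independent of the amplitude cannot detect \eqref{toda}. We will instead derive an exact quartic identity for the second variation of $E$.

\subsubsection{Further literature}
The closest results that we know are the following. Sternberg and Zumbrun \cite{SZ} proved that stable states in large strictly convex domains have a connected transition layer; there the curvature of the boundary supplies a negative term that is absent on the torus. Gurtin and Matano \cite{GM} obtained monotonicity in special domains. On the torus, Choksi and Sternberg \cite{CS} classified the stable critical points of the two-dimensional sharp interface problem and constructed stable states of $E$. Global minimizers for mean near $-1$ are studied in \cite{BGLN,CCELM}, and droplet-shaped local minimizers are constructed in \cite{GWW}.

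Under an energy bound, critical points converge to varifolds \cite{HT}. For the Allen-Cahn equation, where $\lambda=0$ and there is no constraint, the regularity of stable layers is developed in \cite{WW,CM,LLb}; for $\lambda\neq0$ and multiplicity one see \cite{Man}. We borrow the strategy of blowing up at the curvature scale from these works and from \cite{RR2}, but we do not use their estimates.

\subsection{Results}
Our main result is the following.

\begin{thm}[Classification]\label{t:main}
Let $2\le d\le7$. There exist $L_0$ and $C$, depending only on $d$, such that for $L\ge L_0$ every stable state $u$ is of one of the following types:
\begin{itemize}
\item[(i)] $u$ is uniform;
\item[(ii)] $u$ is a lamella;
\item[(iii)] $\{u=0\}$ is a smooth connected hypersurface, and
\[
C^{-1}L^{d(d-1)/(d+1)}\le E(u)\le CL^{d-1}.
\]
\end{itemize}
\end{thm}

\begin{thm}[Shape of the interface]\label{t:shape}
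Let $2\le d\le 7$. Consider states of type (iii) with $L\to\infty$, and define $\rho$ by $\rho^{d-1}=|\{u=0\}|$. Along a subsequence and up to translations, either
\begin{itemize}
\item[(a)] $\rho\ll L$, and $\rho^{-1}\{u=0\}$ converges in $C^1$ to a round sphere, or
\item[(b)] $L^{-1}\{u=0\}$ converges in $C^1$ to a closed, connected, nonplanar, volume-preserving stable hypersurface $S$ of constant mean curvature, immersed in $\R^d/\Z^d$.
\end{itemize}
For $d=2$, $S$ is a circle. For $d=3$, it is a round sphere, a circular cylinder, or a surface of genus two or three.
\end{thm}

Convergence in $C^1$ means that there are diffeomorphisms from the limit onto the rescaled interfaces that converge in $C^1$ to the limit immersion. In particular the topology is preserved. We do not claim that the limit is embedded.

\begin{thm}[Stable lamellae and the highest stable state]\label{t:top}
Let $2\le d\le7$, $m\in(-1,1)$, and $\delta>0$. For large $L$ and every primitive $k$, set
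\[
\Theta_k:=\frac{(1-|m|)L}{\sqrt2\,|k|\log(1/\lambda_k)} .
\]
There is a stable lamella with mean $m$ and normal $k$ if $\Theta_k\ge1+\delta$, and there is none if $\Theta_k\le1-\delta$. The supremum of $E$ over the nonuniform stable states of mean $m$ is
\begin{equation}\label{top}
\Big(\frac{2(d-1)}{3d}(1-|m|)+o(1)\Big)\frac{L^d}{\log L}.
\end{equation}
\end{thm}

\begin{rmrk}
Theorem \ref{t:main} is uniform in the mean. It therefore covers the critical and off-critical regimes of \cite{GW}, in which the mean is $-1+\phi$ with $\phi\to0$. The lower bound in (iii) is the energy scale $\phi^{-d+1}$ of the critical regime $\phi\sim L^{-d/(d+1)}$.
\end{rmrk}

\begin{rmrk}[Rigidity theorems used]
We use three results in which stability refers to all compactly supported variations.
\begin{itemize}
\item[(R1)] For $d\le7$, every stable solution $v:\R^d\to(-1,1)$ of $\Delta v=2v^3-2v$ equals $\tanh(n\cdot x+c)$ for some unit vector $n$ and $c\in\R$.
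\item[(R2)] For $d\le7$, every complete, connected, two-sided, stable minimal hypersurface immersed in $\R^d$ is a hyperplane.
\item[(R3)] For $d\le10$ and locally Lipschitz $F\ge0$, every bounded stable solution of $-\Delta w=F(w)$ on $\R^d$ is constant.
\end{itemize}
Statement (R1) is classical for $d\le2$ \cite{GG,AC}. It was proved in the recent preprints \cite{CFFFS,LLa} for $d=3$ and \cite{OAI} for $d\le7$. Statement (R2) is classical for $d\le3$ \cite{FS}. It is due to Chodosh and Li for $d=4$, to Chodosh, Li, Minter, and Stryker for $d=5$, to Mazet for $d=6$, and to Hong, Li, and Wang for $d=7$; see the preprint \cite[corollary 1.2]{HLW}. Statement (R3) is \cite[theorem 1]{DF}. The restriction on $d$ enters only through these three results.
\end{rmrk}

\subsection{Notation and organization}
\begin{notation}
We work with a sequence of nonuniform stable states with $L\to\infty$, suppress the index, and pass to subsequences freely. The symbols $o(\cdot)$ and $\ll$ refer to this sequence, with all auxiliary parameters fixed. We write $X\lesssim Y$ if $X\le CY$ for all large $L$, and $X\sim Y$ if also $Y\lesssim X$. The constant $C$ is independent of the parameters $M$, $K$, and $\eps$ used below. Integrals without a domain are over the torus, and $|\cdot|$ denotes area when applied to a hypersurface.
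\end{notation}

Section \ref{s:local} shows that stable states are locally one-dimensional. In section \ref{s:comp} we prove that the interface is connected or nearly flat. In section \ref{s:lam} we prove that nearly flat states are lamellae, and conclude theorems \ref{t:main} and \ref{t:shape}. Section \ref{s:top} contains the proof of theorem \ref{t:top}.

\section{Local structure}\label{s:local}
Everything in this section is also valid for $d=1$.

\subsection{The phase function}
The cubic $t^3-t-\lambda$ is nonnegative at $\min u$, nonpositive at $\max u$, and takes both signs in between. It therefore has three zeros $u_-<u_0<u_+$, and $u_-<u<u_+$ by the strong maximum principle. Set
\[
\kappa:=\frac{u_+-u_-}2=\sqrt{1-\tfrac34u_0^2},\qquad s:=\frac{3u_0}\kappa\in(-2,2),\qquad u(x)=:-\frac{u_0}2+\kappa\,v\Big(\frac{\kappa x}{\sqrt2}\Big).
\]
From now on $\Omega$ denotes the torus of side $\ell:=\kappa L/\sqrt2\sim L$. On it we have $|v|<1$,
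\[
\Delta v=f(v):=(1-v^2)(s-2v),\qquad\text{and}\qquad Q(\varphi):=\int|\nabla\varphi|^2+f'(v)\varphi^2\ge0\quad\text{if }\int\varphi=0 .
\]
We also write $Q$ for the associated bilinear form. Subtracting the mean of $\varphi$, we find
\begin{equation}\label{almost}
Q(\varphi)\ge-3\|f'(v)\|_\infty\,\ell^{-d}\Big(\int|\varphi|\Big)^2\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Hence limits of translates of $v$ are stable on $\R^d$ without constraint. Differentiating the equation twice in a direction $e$ and using $f'''=12$ gives
\begin{equation}\label{vee}
Q(v_{ee},\varphi)=-\int f''(v)v_e^2\varphi,\qquad Q(v_{ee})=4\int v_e^4 .
\end{equation}

Following a familiar device (cf.\ \cite{Mod,Il}), we invert the transition profile. We define
\[
v=\tanh z,\qquad h:=1-v^2,\qquad N:=\nabla z,\qquad q:=1-|N|^2,\qquad \nu:=N/|N|,
\]
and $\cL\psi:=h^{-2}\Div(h^2\nabla\psi)=\Delta\psi-4vN\cdot\nabla\psi$. Direct differentiation yields
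\begin{equation}\label{eqs}
\Delta z=s-2vq,\qquad \cL N=-2qhN,\qquad \cL q=4qh(1-q)-2|D^2z|^2,
\end{equation}
and, for a function $\Phi$ of $z$,
\begin{equation}\label{chain}
\cL\Phi=(1-q)(\Phi''-4v\Phi')+(s-2vq)\Phi' .
\end{equation}
Since $\Delta h-f'(v)h=2qh^2$, the second variation takes a form that does not involve $s$:
\begin{equation}\label{Qh}
Q(h\psi)=\int h^2|\nabla\psi|^2-2qh^3\psi^2 .
\end{equation}
For smooth $Y$ and Lipschitz $\zeta$, an integration by parts turns this into
\begin{equation}\label{ground}
Q(hY_+\zeta)=\int h^2Y_+^2|\nabla\zeta|^2-h^2Y_+\zeta^2(\cL Y+2qhY).
\end{equation}

\begin{lemma}\label{l:harnack}
We have $0<q\le1$ and $|\nabla q|+|D^2z|^2\lesssim q$.
\end{lemma}
\begin{proof}
By \eqref{eqs}, $q$ has no negative minimum, so $|N|\le1$. Given $x$, choose a unit vector $n$ with $N(x)\cdot n=|N(x)|$ and let $Y=1-N\cdot n\ge0$. Then $Y(x)\le q(x)$, while $q\le2Y$ and $|N-n|^2\le2Y$ everywhere. In particular $|\cL Y|\le4Y$. The Harnack inequality and interior estimates give $Y+|\nabla Y|\lesssim q(x)$ on $B_1(x)$. Thus $|\nabla q(x)|\le2|\nabla Y(x)|\lesssim q(x)$. On the same ball $|N-n|+|\cL(N-n)|\lesssim q(x)^{1/2}$, so $|\nabla N(x)|\lesssim q(x)^{1/2}$. Finally, $q=1$ at a maximum of $z$, and hence $q>0$ everywhere.
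\end{proof}

\subsection{Local flatness}
\begin{prop}\label{p:local}
We have $s\to0$, and $\sup_{\{|z|\le M\}}q\to0$ for each fixed $M$.
\end{prop}
\begin{proof}
The second claim follows from the first by \eqref{almost}, compactness, and (R1). For the first, we may by symmetry suppose for contradiction that $s$ has a positive limit.

\underline{Step 1}. We show that $s\to2$. Let $\langle\cdot\rangle$ be the average with respect to $h^2dx$, and let $\eta$ be a standard cutoff function at scale $\sqrt\ell$. We apply \eqref{almost} and \eqref{Qh} to $h\,\eta(\cdot-x_0)$ and integrate over $x_0$, obtaining $\langle qh\rangle\to0$. By \eqref{eqs}, $\langle|D^2z|^2\rangle\le2\langle qh\rangle$, so that $\langle|s-2vq|\rangle\to0$. It follows that $s\langle h\rangle\to0$, and thus $\langle h\rangle\to0$. Integrating
\[
\Div(vh^2N)=h^2\big((5h-4)|N|^2+v\Delta z\big)
\]
now gives $\langle1-q\rangle\to0$. Hence $\langle1-|v|q\rangle\to0$ and $s\to2$.

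Set $w=1-v$, $b=1-s/2$, and $\mu=\max w$. Then $b\to0$ and
\[
\Delta w=2w(2-w)(b-w),\qquad \min w\le b\le\mu,\qquad |f'(v)|\lesssim\mu .
\]

\underline{Step 2}. Suppose that $\mu\ge c$ for some $c\in(0,1)$. Centering at points where $w=c$, we obtain a nonconstant stable solution of $-\Delta w=2w^2(2-w)$ on $\R^d$ with values in $[0,2]$. This contradicts (R3).

\underline{Step 3}. Suppose that $\ell^{-2}\ll\mu\ll1$. We center at a maximum of $w$. Then $\mu^{-1}w(x/(2\sqrt\mu))$ converges to a solution of $\Delta W=W(\beta-W)$ on $\R^d$ with $0\le W\le W(0)=1$ and $\beta\in[0,1]$. It is stable by \eqref{almost}. If $\beta=0$, this contradicts (R3). If $\beta>0$, we note that
\[
(-\Delta+\beta-2W)W^2=-2|\nabla W|^2-\beta W^2 .
\]
Stability, tested with $W^2\eta$, gives $\beta\int_{\R^d} W^4\eta^2\le\int_{\R^d} W^4|\nabla\eta|^2$. This fails for $\eta=e^{-\sqrt\beta|x|/2}$.

\underline{Step 4}. Suppose that $\mu\lesssim\ell^{-2}$, and choose $e$ with $X:=\int v_e^4>0$. Rescaled to the unit torus, $v_e/\|v_e\|_\infty$ solves a linear equation with bounded potential. It therefore converges in $C^1$ to a nonzero function of mean zero, whose square cannot be constant. Let $\varphi$ be $v_e^2$ minus its mean. Then $\int\varphi^2\gtrsim X$ and $Q(\varphi)\lesssim\ell^{-2}X$. Since $f''(v)\to8$ uniformly, \eqref{vee} gives $|Q(v_{ee},\varphi)|\gtrsim X$ and $Q(v_{ee})=4X$. This violates the Cauchy-Schwarz inequality for $Q$ on functions of mean zero.
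\end{proof}

Since $v$ takes the value $s/2$, it follows that $\Sigma:=\{z=0\}$ is a nonempty smooth hypersurface with curvature $o(1)$. For each fixed $M$, the flow of $N/|N|^2$ identifies the \emph{collar} $\{|z|\le M\}$ with $\Sigma\times[-M,M]$. This map is an isometry up to a factor $1+o(1)$, and $N$ changes by $o(1)$ along the flow lines. The zero set of $u$ corresponds to a level $z=o(1)$, so it suffices to study $\Sigma$.

\subsection{Estimates away from the interface}
Let $M\ge2$ and $h_M:=\sech^2M$. On $\{|z|\ge2\}$ we have $f'(v)\ge3$, and hence $\Delta h\ge3h$. Comparison on balls gives
\begin{equation}\label{decay}
h\lesssim h_M\,e^{-\dist(\cdot,\{|z|\le M\})}\ \text{ on }\{|z|\ge M\},\qquad h\lesssim e^{-\dist(\cdot,\Sigma)}\ \text{ on }\Omega .
\end{equation}
In particular $\int h\sim|\Sigma|$. By \eqref{chain}, for $0<\alpha\le1$,
\begin{equation}\label{Lh}
\cL h^\alpha=\alpha h^\alpha\Big((1-q)\big((8+4\alpha)v^2-2h\big)+4v^2q-2sv\Big),
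\end{equation}
and
\begin{equation}\label{barriers}
\cL h^\alpha\ge3\alpha h^\alpha,\qquad \cL|z|\le-1\qquad\text{on }\{|z|\ge2\}.
\end{equation}

\begin{lemma}\label{l:tail}
For $\eta\in H^1(\Omega)$,
\[
\int_{\{|z|>M\}}qh^3\eta^2\lesssim h_M^{1/2}\int h^2|\nabla\eta|^2+qh^3\eta^2 .
\]
\end{lemma}
\begin{proof}
Green's identity and lemma \ref{l:harnack} give
\begin{equation}\label{green}
\Big|\int h^2\eta^2\big(q\cL h^\alpha-h^\alpha\cL q\big)\Big|\lesssim\int qh^{2+\alpha}|\eta||\nabla\eta| .
\end{equation}
For $\alpha=1/2$ the expression in parentheses is at least $qh^{1/2}-Cqh$. Young's inequality then yields $\int qh^{5/2}\eta^2\lesssim\int h^2|\nabla\eta|^2+qh^3\eta^2$.
\end{proof}

The next lemma says that $N$ lies close to the convex hull of the normals of the adjacent parts of $\Sigma$. Here and in other local arguments we lift to $\R^d$.

\begin{lemma}\label{l:hull}
Let $R\to\infty$. For $x\notin\Sigma$, let $D$ be the component of $B_R(x)\setminus\Sigma$ containing $x$. Uniformly in $x$ and in the unit vector $e$, and with $\sup\emptyset:=-1$,
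\[
N(x)\cdot e\le\sup_{\Sigma\cap\partial D}\nu\cdot e+\frac{C|z(x)|}R+o(1).
\]
\end{lemma}
\begin{proof}
Denote the supremum by $\sigma$ and fix $M$. Following flow lines to $\Sigma$, we see that $N\cdot e\le\sigma+o(1)$ on $D\cap\bar B_{R/2}(x)\cap\{|z|\le M\}$. On $D\cap B_{R/2}(x)\cap\{|z|>M\}$ consider
\[
\Psi:=\sigma+o(1)+h_M-h+\frac{C|z|}R+\frac{8|\cdot-x|^2}{R^2}.
\]
It dominates $N\cdot e$ on the boundary. For large $C$, \eqref{barriers} gives $\cL\Psi\le-3h\le\cL(N\cdot e)$. Hence $N\cdot e\le\Psi$, and the claim follows because $M$ is arbitrary.
\end{proof}

\section{Compactness of the interface}\label{s:comp}
Fix a small $\eps_0=\eps_0(d)$. Let $r$ be the largest number in $(0,\ell/100]$ such that
\[
|\nu(x)-\nu(x')|\le\eps_0\quad\text{for all }x,x'\in\Sigma\text{ at intrinsic distance at most }20r .
\]
By proposition \ref{p:local}, $r\to\infty$.

\begin{prop}\label{p:dich}
Along a subsequence, one of the following holds.
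\begin{itemize}
\item[(a)] $\Sigma$ is connected, $|\Sigma|\sim E(u)\sim r^{d-1}$, and $\ell^{d/(d+1)}\lesssim r\le\ell$. Up to translations, $\Sigma/r$ converges in $C^1$ to a closed, nonplanar, volume-preserving stable hypersurface.
\item[(b)] For some primitive $k$, depending on $L$, every component of $\Sigma$ is a graph of slope $o(1)$ over $T:=k^\perp/(k^\perp\cap\ell\Z^d)$.
\end{itemize}
\end{prop}

\subsection{Lemmas for the blow-up argument}
Each $x\in\Sigma$ lies on a \emph{sheet}, that is, a piece of $\Sigma$ that is a graph of slope at most $2\eps_0$ over the disc of radius $10r$ in the tangent plane at $x$. Sheets cannot cross, which has the following consequence for small $\delta$:
\begin{equation}\label{nocross}
\begin{gathered}
\text{if $\nu$ oscillates by at most $\delta$ on intrinsic balls of radius $\rho$,}\\
\text{then $\nu(x')=\pm\nu(x)+O(\delta)$ for all $x,x'\in\Sigma$ with $|x-x'|\lesssim\delta\rho$.}
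\end{gathered}
\end{equation}

Fix $x_0\in\Sigma$ and $n=\nu(x_0)$. In coordinates $(y,x_n)$ centered at $x_0$, write its sheet as $x_n=\gamma(y)$. Let $\cN$ be the set of points of
\[
Z:=\{|y|<2r,\ |x_n-\gamma(y)|<\eps_0r\}
\]
that are joined to the sheet by a vertical segment containing no other point of $\Sigma$. Let $\chi$ be a cutoff function of $(x_n-\gamma(y))/(\eps_0r)$ that equals one on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. In integrals with respect to $y$, the function $q$ is evaluated on the sheet.

\begin{lemma}\label{l:sheet}
On each vertical segment of $\cN$ we have $\int h^{1/2}dx_n\lesssim1$. For $\eta\in H^1_0(B_r)$,
\[
\int_{B_r}q\eta^2\,dy\lesssim\int_{\cN}qh^3\big(N\cdot n+\tfrac12\big)_+\chi^2\eta^2\,dx\lesssim\int_{B_r}|\nabla\eta|^2\,dy .
\]
\end{lemma}

\begin{lemma}\label{l:equi}
We have $|s|\lesssim1/r$. There is $\alpha>0$ such that, uniformly in $x_0$,
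\[
|\nabla\gamma(y)-\nabla\gamma(y')|\lesssim(|y-y'|/r)^\alpha+o(1)\qquad\text{for }y,y'\in B_{r/4}.
\]
Every $C^1$ limit of $\gamma(r\,\cdot)/r$ has constant mean curvature $H:=\lim rs$.
\end{lemma}

Choose base points on $\Sigma$ and translate them to the origin. By lemma \ref{l:equi} and the usual diagonal argument for local graphs, the corresponding components of $\Sigma/r$ subconverge locally in $C^1$ to a complete, connected, two-sided, immersed hypersurface of constant mean curvature $H$. We call it a \emph{leaf}. It lies in $\R^d$ if $r\ll\ell$, and in a cubic torus otherwise. Each of its compact subsets embeds in $\Sigma/r$ by maps that converge in $C^1$ to the immersion.

\begin{lemma}\label{l:limit}
Let $S$ be a leaf, or the disjoint union of two leaves arising from different components of $\Sigma$, and let $\eta\in C_c^\infty(S)$. If $\int_S\eta=0$, or if $|\Sigma|\gg r^{d-1}$, then \eqref{cmc} holds.
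\end{lemma}

\subsection{Proof of proposition \ref{p:dich}}
\begin{proof}
\underline{Step 1}. We show that every leaf $S$ is planar if $|\Sigma|\gg r^{d-1}$. In this case $S$ is stable without constraint, by lemma \ref{l:limit}. If $H=0$, its universal cover is also stable \cite{FS}, and (R2) applies.

Suppose that $H\neq0$. We claim that the number of sheets meeting a ball of radius $\eps_0r$ is bounded. Otherwise three consecutive sheets would converge, after rescaling, to ordered graphs with a common point. The outer two have the same orientation, so their limits coincide by the strong maximum principle. The middle one then has the same limit with the opposite orientation, which forces $H=-H$. This proves the claim, and so $S$ has polynomial area growth. Since $|A|^2\ge H^2/(d-1)$, inequality \eqref{cmc} fails for $\eta=e^{-\delta\dist_S(\cdot,0)}$ with $\delta$ small. Thus $H\ne0$ is impossible.

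\underline{Step 2}. Suppose that some leaf $S$ is nonplanar. By step 1, $|\Sigma|\lesssim r^{d-1}$. Since intrinsic balls of radius $r$ have area $\gtrsim r^{d-1}$, all components of $\Sigma$ have diameter $\lesssim r$, and all leaves are closed. If $\Sigma$ had a second component, with leaf $S'$, then a nonzero locally constant function of mean zero on $S\sqcup S'$ would contradict lemma \ref{l:limit}. So $\Sigma$ is connected, and by the same lemma $S$ is volume-preserving stable.

By lower semicontinuity, lemma \ref{l:harnack}, and \eqref{almost} with $\varphi=h$,
\[
r^{d-3}\lesssim\int_\Sigma|A|^2\lesssim\int qh^3\lesssim\ell^{-d}\,r^{2d-2}.
\]
Thus $\ell^d\lesssim r^{d+1}$. The energy density of $u$ is $O(h^2+s^2)$, so
\[
|\Sigma|\lesssim E(u)\lesssim|\Sigma|+r^{-2}\ell^d\lesssim r^{d-1}.
\]
This is case (a).

\underline{Step 3}. Suppose that all leaves are planar. Then for every $K$ the oscillation of $\nu$ on intrinsic balls of radius $Kr$ tends to zero uniformly. By maximality, $r=\ell/100$. Periodicity and \eqref{nocross} give a unit vector $n_0$ with $\nu=\pm n_0+o(1)$ on all of $\Sigma$. Each component of the lift of $\Sigma$ is therefore an entire graph of slope o(1) over $n_0^\perp$.

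The stabilizer of such a graph in $\ell\Z^d$ acts cocompactly on it, so it spans a rational hyperplane $k^\perp$, from which the graph has bounded distance. Since the graphs are disjoint, $k^\perp$ is the same for all of them. A translate of one of these periodic graphs by an element of $k^\perp\cap\ell\Z^d$ has the same mean height, so it meets the original graph and hence equals it. This is case (b).
\end{proof}

\subsection{Proofs of lemmas}
\begin{proof}[Proof of lemma \ref{l:sheet}]
By \eqref{nocross}, every sheet that comes within $\eps_0r$ of $Z$ is a graph of slope $O(\eps_0)$ over $n^\perp$. For $x\in\cN$, let $\tau$ be the vertical distance from $x$ to the nearest of three points: $(y,\gamma(y))$ and the two ends of its segment. A sheet within $\tau/2$ of $x$ would meet the segment at distance less than $\tau$ from $x$. Hence $\dist(x,\Sigma)\ge\tau/2$, and \eqref{decay} gives the first claim.

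Let $Y=N\cdot n+\frac12$, so that $\cL Y+2qhY=qh$. The boundary of $\cN$ in $Z$ consists of the zeros of $z$ adjacent to $(y,\gamma(y))$ on vertical lines. At consecutive zeros $\partial_nz$ has opposite signs, so $Y<0$ on this boundary. Thus $\varphi_\eta:=hY_+\chi\,\eta(y)$, extended by zero outside $\cN$, lies in $H^1(\Omega)$ for $\eta\in H_0^1(B_{2r})$. By \eqref{ground},
\begin{equation}\label{onesheet}
Q(\varphi_\eta)\le C\int_{B_{2r}}|\nabla\eta|^2+\frac{\eta^2}{r^2}\,dy-\int_{\cN}qh^3Y_+\chi^2\eta^2\,dx .
\end{equation}
Moreover $\int\varphi_\eta=\int\eta\mu\,dy$ with a weight $\mu\sim1$.

Now let $\eta\in H_0^1(B_r)$, and let $\eta_0\ge0$ be a bump function at scale $r$ in $B_{2r}\setminus\bar B_r$. Choose $c$ so that $\varphi_\eta-c\varphi_{\eta_0}$ has mean zero. Then $c^2\lesssim r^{1-d}\int\eta^2dy$ and $Q(\varphi_{\eta_0})\lesssim r^{d-3}$. The supports are disjoint, so stability gives $Q(\varphi_\eta)\ge-Cr^{-2}\int\eta^2dy$. With \eqref{onesheet} and the Poincar\'e inequality this proves the second inequality of the lemma. The first follows from $|\nabla q|\lesssim q$.
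\end{proof}

\begin{proof}[Proof of lemma \ref{l:equi}]
On $\Sigma$ we have $\Delta z=s$ and $D^2z(N,N)=-\frac12N\cdot\nabla q=O(q)$. Hence
\begin{equation}\label{mce}
-\Div a(\nabla\gamma)=s+O(q),\qquad a(\xi)=\xi/\sqrt{1+|\xi|^2}.
\end{equation}
Lemma \ref{l:sheet} gives $\int_{B_\rho(y)}q\lesssim\rho^{d-3}$ whenever $B_{2\rho}(y)\subset B_r$. Testing \eqref{mce} with functions at scale $r$ yields $|s|\lesssim1/r$ and the last claim.

Let $\delta=\sup_\Sigma q=o(1)$. For $\eta\in H_0^1(B_\rho(y))$ we estimate $\int q|\eta|$ in two ways: by the Poincar\'e inequality, and by Cauchy-Schwarz and lemma \ref{l:sheet}. This gives
\[
\int_{B_\rho(y)}(|s|+q)|\eta|\lesssim\omega(\rho)|B_\rho|^{1/2}\|\nabla\eta\|_2,\qquad\omega(\rho):=\frac\rho r+\min\Big\{\delta\rho,\frac1\rho\Big\}.
\]
Modify $a$ for $|\xi|\ge1$ so that it is uniformly elliptic, and let $\tilde\gamma$ solve $\Div a(\nabla\tilde\gamma)=0$ in $B_\rho(y)$ with boundary values $\gamma$. The root mean square of $\nabla(\gamma-\tilde\gamma)$ is then $\lesssim\omega(\rho)$. Let $X(\rho)$ be the root mean square oscillation of $\nabla\gamma$ on $B_\rho(y)$. The De Giorgi-Nash estimate for $\nabla\tilde\gamma$ provides $\theta=\theta(d)\in(0,1)$ with
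\[
X(\theta\rho)\le\tfrac12X(\rho)+C\omega(\rho).
\]
We iterate along $\rho_i=\theta^ir/4$. Since $\sum_i\min\{\delta\rho_i,1/\rho_i\}\lesssim\sqrt\delta$, we obtain $\sum_{\rho_i\le\rho}X(\rho_i)\lesssim(\rho/r)^\alpha+\sqrt\delta$. Telescoping the averages of $\nabla\gamma$ gives the stated modulus.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:limit}]
We localize the test function $|\nabla v|\zeta$ of \cite{SZ} to individual sheets. Fix $\eps\in(0,1)$ and set
\[
R:=\sqrt r,\qquad\cG:=\{|N|>\eps,\ |z|<2\log r\}.
\]

\underline{Step 1}. We assign a sheet to each point of $\cG$. Apply lemma \ref{l:equi} and \eqref{nocross} with $\rho=r^{3/4}$. Within any ball of radius $3R$, the sheets are ordered graphs of slope $o(1)$ over a common hyperplane, with alternating orientations. For $x\in\cG\setminus\Sigma$, lemma \ref{l:hull} places $N(x)$ within $o(1)$ of the convex hull of the normals of the one or two sheets adjacent to $x$ in $B_R(x)$. Since $|N(x)|>\eps$, exactly one adjacent sheet has normal $\nu(x)+o(1)$, and it meets $B_R(x)$. We assign this sheet to $x$, and to a point of $\Sigma$ we assign its own sheet. The assignment is locally constant on $\cG$. On collars it is the one given by the flow.

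\underline{Step 2}. Suppose that the sheet of $x\in\cG$ contains, within $B_R(x)$, the image of a point $y$ in a fixed compact neighborhood of the support of $\eta$. Then let $\zeta(x)$ be the value of $\eta$ at the nearest point projection of $x/r$ onto the branch of $S$ through $y$, using the translation that defines this leaf. Otherwise let $\zeta(x)=0$. The function $\zeta$ is smooth on $\cG$, with $|\nabla\zeta|\lesssim1/r$. Define
\[
\tilde\zeta:=\zeta\min\{1,(2\log r-|z|)_+\},\qquad Y:=|N|-\eps,\qquad\psi:=Y_+\tilde\zeta,
\]
and extend $\psi$ by zero. Its support is covered by boundedly many sets of the form $\cN\cap\{|y|<r/2,\ \chi=1,\ N\cdot n\ge0\}$. By lemma \ref{l:sheet},
\begin{equation}\label{supp}
\int_{\operatorname{supp}\psi}h^{1/2}\lesssim r^{d-1},\qquad\int_{\operatorname{supp}\psi}qh^3\lesssim r^{d-3}.
\end{equation}

\underline{Step 3}. From \eqref{eqs} we compute $\cL Y+2qhY=|N||\nabla\nu|^2-2\eps qh$. Hence \eqref{ground} and \eqref{supp} give
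\[
Q(h\psi)\le\int h^2Y_+^2|\nabla\tilde\zeta|^2-\int h^2Y_+|N||\nabla\nu|^2\tilde\zeta^2+C\eps r^{d-3}.
\]
By \eqref{supp}, the region $\{|z|>M\}$ contributes at most $(Ch_M^{3/2}+o(1))r^{d-3}$ to the first integral. In the collar, each rescaled level set of $z$ converges to $S$ in $C^1$, and $\nu$ is its normal. We use the coarea formula, Fatou's lemma, and lower semicontinuity of $\int|A|^2\eta^2$, and then let $M\to\infty$. As $\int_\R\sech^4=4/3$ and $\int_\R\sech^2=2$, we obtain
\[
\limsup r^{3-d}Q(h\psi)\le\frac43(1-\eps)\int_S\big(|\nabla\eta|^2-|A|^2\eta^2\big)+C\eps
\]
and $r^{1-d}\int h\psi\to2(1-\eps)\int_S\eta$. Under either hypothesis of the lemma, $c:=\int h\psi/\int h$ tends to zero. By stability, \eqref{Qh}, and \eqref{supp},
\[
0\le Q(h(\psi-c))\le Q(h\psi)+4c\int qh^3\psi=Q(h\psi)+o(r^{d-3}).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Rigidity of nearly flat states}\label{s:lam}
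\begin{prop}\label{p:lam}
In case (b) of proposition \ref{p:dich}, $u$ is a lamella for all large $L$.
\end{prop}

\subsection{Lemmas for the rigidity argument}
Let $n=k/|k|$, $w:=N\cdot n$, and $N':=N-wn$. Lemma \ref{l:hull} with $R\gg1+\max|z|$ gives
\begin{equation}\label{tilt}
\sup_\Omega|N'|\to0 .
\end{equation}
The first positive eigenvalue $\lambda_T$ of $T$ satisfies $\lambda_T\sim\lambda_k$.

\begin{lemma}\label{l:T}
On each component of $\Sigma$ and for all $\eta\in H^1(T)$,
\[
\int_Tq\eta^2\,dy\lesssim\int_T|\nabla\eta|^2+\lambda_T\eta^2\,dy .
\]
\end{lemma}

For a unit vector $e\perp n$, which may depend on $L$, we set
\[
p:=\partial_ez,\qquad I:=\int qh^3p^4,\qquad I_\Sigma:=\int_\Sigma p^2|\nabla p|^2 .
\]
All errors will be measured relative to $I$. Testing $\cL p=-2qhp$ with $h^2p^3$ gives
\begin{equation}\label{pid}
\int h^2p^2|\nabla p|^2=\tfrac23I .
\end{equation}
The next lemma is our substitute for \eqref{toda}.

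\begin{lemma}\label{l:quartic}
Let $g$ be Lipschitz with $\int h^2|\nabla g|^2+qh^3g^2\lesssim I$, and let $\beta:=2v-s$. The function $\varphi:=v_{ee}-g\Delta v$ satisfies $Q(\varphi)\ge-o(I)$ and
\begin{multline}\label{quartic}
Q(\varphi)=\int\beta^2h^2\big(6p^2|\nabla p|^2+|\nabla g|^2\big)+qh^3(4h-8v\beta-4\beta^2)p^4\\
-\int\beta f''(v)h^3\big(qg^2-(g-p^2)^2\big).
\end{multline}
\end{lemma}

\begin{lemma}\label{l:collar}
The following hold.
\begin{itemize}
\item[(a)] $\int_{\{z=\tau\}}p^2|\nabla p|^2=I_\Sigma+o(I)$, uniformly for bounded $\tau$.
\item[(b)] $I_\Sigma\sim I$.
\item[(c)] $\int qh^3(1-3v^2)p^4=o(I)$.
\end{itemize}
\end{lemma}

\subsection{Proof of proposition \ref{p:lam} and of theorems \ref{t:main} and \ref{t:shape}}
\begin{proof}[Proof of proposition \ref{p:lam}]
Suppose that $I>0$ for some $e$ along a subsequence. Fix a large $M$ and put $\delta:=h_M^{1/2}$. We write $X\approx Y$ if $|X-Y|\lesssim\delta I$; this absorbs all errors of size $o(I)$.

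The bulk $\cB:=\{|z|>M\}$ is a union of slabs. Each slab is bounded by two graphs over $T$ of slope $o(1)$, with $w=1+o(1)$ on one and $w=-1+o(1)$ on the other. Let $\cH\xi$ be the function that equals $\xi$ outside $\cB$ and solves $\cL\cH\xi=0$ in $\cB$. The Douglas formula for the Dirichlet-to-Neumann form (see \cite{Doob} and \cite[chapter 5]{CF}) states that, for smooth $\xi$ and $\zeta$,
\[
\cE(\xi,\zeta):=\int_{\cB}h^2\nabla\cH\xi\cdot\nabla\cH\zeta=\iint\big(\xi(x)-\xi(x')\big)\big(\zeta(x)-\zeta(x')\big)\,dJ(x,x').
\]
Here $J$ is a nonnegative measure on pairs of boundary points of the same slab, given by the normal derivative of the Poisson kernel. We split $J=J_\parallel+J_\times$ according to whether the two points lie on the same graph or on opposite graphs. We abbreviate $a=p(x)$, $b=p(x')$, and
\[
I_{\cB}:=\int_{\cB}h^2p^2|\nabla p|^2,\qquad I_\times:=\iint(a^4+b^4)\,dJ_\times .
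\]

\underline{Step 1}. We choose $g:=\cH(p^2)$ and show that the zeroth order terms in $\cB$ are negligible. By the Dirichlet principle and \eqref{pid}, $\int h^2|\nabla g|^2\lesssim I$. Since $f'(v)\ge3$ in $\cB$, \eqref{Qh} gives
\[
3\int h^2(g-p^2)^2\le Q\big(h(g-p^2)\big)\lesssim I .
\]
So $g$ is admissible in lemma \ref{l:quartic}. The function $V:=\cH(p^4)-g^2$ vanishes on $\partial\cB$ and solves $\cL V=-2|\nabla g|^2$, so $V\ge0$. By \eqref{barriers} and Green's identity,
\[
3\int_{\cB}h^3V\le\int_{\cB}h^2V\cL h=2\int_{\cB}h^2(h_M-h)|\nabla g|^2\lesssim h_MI .
\]
Together with lemma \ref{l:tail}, these bounds show that
\begin{equation}\label{small}
\int_{\cB}h^3(g-p^2)^2+qh^3\big(p^4+g^2+\cH(p^4)\big)\approx0 .
\end{equation}

\underline{Step 2}. We show that $J_\parallel$ is negligible. Take one boundary graph of a slab, and extend the values of $p|p|$ on it to the slab, constantly in the direction $n$. The Dirichlet energy of this extension bounds the part of the Douglas integral in which both points lie on that graph. By \eqref{decay}, the integral of $h^2$ across the slab is $\lesssim h_M^2$. Summing over all graphs and using lemma \ref{l:collar}(a) and (b),
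\[
\iint(a|a|-b|b|)^2\,dJ_\parallel\lesssim h_M^2\int_{\partial\cB}p^2|\nabla p|^2\approx0 .
\]
Both $(a^2-b^2)^2$ and $(a-b)(a^3-b^3)$ are bounded by a multiple of $(a|a|-b|b|)^2$.

Next we test the equation for $p$ with $h^2(p^3-\cH(p^3))$. By Jensen's inequality, $|p\,\cH(p^3)|\le p^4+\cH(p^4)$, so \eqref{small} gives $3I_{\cB}\approx\cE(p,p^3)$. Therefore
\begin{equation}\label{bulk}
3I_{\cB}\approx\iint(a-b)(a^3-b^3)\,dJ_\times,\qquad\cE(p^2,p^2)\approx\iint(a^2-b^2)^2\,dJ_\times .
\end{equation}

\underline{Step 3}. We claim that
\begin{equation}\label{Ix}
I_\times\le I+C\delta I .
\end{equation}
Testing $\cL w=-2qhw$ with $h^2\cH(wp^4)$ and using \eqref{small}, we find
\[
\cE(w,wp^4)+\int_{\Omega\setminus\cB}h^2\big(p^4|\nabla w|^2+4p^3w\nabla w\cdot\nabla p\big)\le2I+C\delta I .
\]
Differentiating $w^2=1-q-|N'|^2$ and using \eqref{tilt} and lemma \ref{l:harnack} gives
\begin{equation}\label{gradw}
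|\nabla w|=o(\sqrt q)\qquad\text{on collars.}
\end{equation}
Hence the integral over $\Omega\setminus\cB$ is $o(I)$. On opposite graphs, the Douglas integrand of $\cE(w,wp^4)$ is $(2+o(1))(a^4+b^4)$. On the same graph, with $w=w(x)$ and $w'=w(x')$, it equals
\[
\tfrac12(w-w')^2(a^4+b^4)+\tfrac12(w-w')(w+w')(a^4-b^4)\ge-(a^2-b^2)^2 .
\]
By step 2, this proves \eqref{Ix}.

\underline{Step 4}. We evaluate \eqref{quartic}. Since $\int_\R\sech^4=4/3$ and $\int_\R\tanh^2\sech^4=4/15$, lemma \ref{l:collar}(a) and \eqref{pid} give
\begin{equation}\label{split}
\tfrac43I_\Sigma+I_{\cB}\approx\tfrac23I,\qquad\int_{\Omega\setminus\cB}40v^2h^2p^2|\nabla p|^2\approx\tfrac{32}3I_\Sigma .
\end{equation}
As $s\to0$, the gradient terms in \eqref{quartic} thus contribute $\frac{32}3I_\Sigma+24I_{\cB}+4\cE(p^2,p^2)$. By \eqref{small} and lemma \ref{l:collar}(c), the other terms contribute
\[
\int qh^3(4-60v^2)p^4\approx-16I .
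\]
We eliminate $I_\Sigma$ by \eqref{split} and insert \eqref{bulk}. In view of the identity
\[
\tfrac{16}3(a-b)(a^3-b^3)+4(a^2-b^2)^2=\tfrac{32}3(a^4+b^4)-\tfrac43(a+b)^4,
\]
the result is
\[
Q(\varphi)\approx16I_{\cB}+4\cE(p^2,p^2)-\tfrac{32}3I\approx\tfrac{32}3(I_\times-I)-\tfrac43\iint(a+b)^4\,dJ_\times .
\]
From $Q(\varphi)\ge-o(I)$ and \eqref{Ix} we conclude that $I_\times\approx I$ and $\iint(a+b)^4dJ_\times\approx0$. By \eqref{split}, \eqref{bulk}, and H\"older's inequality,
\[
4I_\Sigma\approx2I_\times-3I_{\cB}\approx\iint(a+b)(a^3+b^3)\,dJ_\times\lesssim\delta^{1/4}I .
\]
For large $M$ this contradicts lemma \ref{l:collar}(b).

\underline{Step 5}. Since $q>0$, we have shown that $v=v(n\cdot x)$ for large $L$, with period $\ell/|k|$. Suppose that the least period is smaller. Let $\varphi=v'$ on one least period starting at a zero of $v'$, and $\varphi=0$ elsewhere. Then $\varphi$ has mean zero and $Q(\varphi)=0$. By stability it solves $-\varphi''+f'(v)\varphi=\text{const}$, and so it is $C^1$. This is impossible, because $v''\neq0$ at the zeros of $v'$.
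\end{proof}

\begin{proof}[Proof of theorems \ref{t:main} and \ref{t:shape}]
If theorem \ref{t:main} failed, there would be a sequence of counterexamples with $L\to\infty$ and $C\to\infty$. Propositions \ref{p:dich} and \ref{p:lam} exclude this. They also show that a sequence of type (iii) falls under case (a) of proposition \ref{p:dich}, with $\rho\sim r$.

If $r\ll\ell$, the limit is a closed volume-preserving stable hypersurface of $\R^d$, and hence a round sphere \cite{BdC}. Otherwise it lies in a torus. For $d=2$ it is a circle, covered once by stability. A closed volume-preserving stable surface in a flat three-torus has genus at most three \cite{Ros}. It is a round sphere if its genus is zero, by Hopf's theorem. If its genus is one, it is intrinsically flat \cite{RR1}, and so, being nonplanar, it is a circular cylinder.
\end{proof}

\subsection{Proofs of lemmas}
\begin{proof}[Proof of lemma \ref{l:T}]
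Orient $n$ so that $w>0$ on the given component. We use $\varphi_\eta=h(w+\frac12)_+\eta(y)$ on the region between the two neighboring graphs, with no cutoff $\chi$. As in \eqref{onesheet}, there is a weight $\mu\sim1$ such that
\begin{equation}\label{meanzero}
\int_Tq\eta^2\lesssim\int_T|\nabla\eta|^2\qquad\text{whenever }\int_T\eta\mu=0 .
\end{equation}
Let $e^{i\xi\cdot y}$ be an eigenfunction with $|\xi|^2=\lambda_T$, and let $c$ be its average with respect to $\mu$. Since $\mu\sim1$, we have $1-|c|\gtrsim1$. Applying \eqref{meanzero} to the real and imaginary parts of $e^{i\xi\cdot y}-c$ gives $\int_Tq\lesssim\lambda_T|T|$. For general $\eta$, we subtract its $\mu$-average and combine the two estimates.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:quartic}]
We have $\varphi=v_{ee}-fg$ and $(-\Delta+f')f=-f''|\nabla v|^2$, where $f$ and its derivatives are evaluated at $v$. By \eqref{vee},
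\[
Q(\varphi)=\int4v_e^4+2ff''v_e^2g-ff''|\nabla v|^2g^2+f^2|\nabla g|^2 .
\]
Substituting $v_e=hp$, $|\nabla v|^2=h^2(1-q)$, and $f=-\beta h$, we obtain
\[
Q(\varphi)=\int h^3(4h-\beta f'')p^4-\beta f''h^3\big(qg^2-(g-p^2)^2\big)+\beta^2h^2|\nabla g|^2 .
\]
By \eqref{chain} and $f''=12v-2s$,
\[
h(4h-\beta f'')=\cL(\beta^2/2)+qh(4h-8v\beta).
\]
Moving $\cL$ onto $p^4$ and using $\cL p^4=12p^2|\nabla p|^2-8qhp^4$ proves \eqref{quartic}.

It remains to correct the mean. Let $c=\int\varphi/\int h$. Since $\int\varphi=\int hN\cdot\nabla g$, we have $|c|\lesssim\ell^{d/2}I^{1/2}/|\Sigma|$. Stability and $Q(h)\le0$ give $Q(\varphi)\ge2cQ(h,\varphi)$, where
\[
Q(h,\varphi)=-\int f''h^3p^2+2\int qh^2fg .
\]
We write $f''h=-2\cL v+8qvh$, move $\cL$ onto $p^2$, and use $\int h^2|\nabla p|^2=2\int qh^3p^2$. This shows that
\[
|Q(h,\varphi)|\lesssim\int qh^3(p^2+|g|)\lesssim I^{1/2}\Big(\int qh^3\Big)^{1/2}.
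\]
By lemma \ref{l:tail} with $\eta=1$, half of $\int qh^3$ comes from a fixed collar. Lemmas \ref{l:harnack} and \ref{l:T} and \eqref{mink} then give $\int qh^3\lesssim\int_\Sigma q\lesssim\ell^{-2}|\Sigma|$. As $|\Sigma|\ge\ell^{d-1}$, we conclude that $|cQ(h,\varphi)|\lesssim\ell^{-1/2}I$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:collar}]
We first show that $\omega:=|\nabla p|+|D^2p|$ satisfies
\begin{equation}\label{omega}
\int h^2(p^2+\omega^2)\omega^2\lesssim I .
\end{equation}
On a ball $B=B_2(x)$, choose $c$ so that $c|c|$ is the average of $p|p|$, and let $t=\|p-c\|_{L^2(B)}$. Since $(|p|+|c|)|p-c|\lesssim\big|p|p|-c|c|\big|$, the Poincar\'e inequality gives $(c^2+t^2)t^2\lesssim\int_Bp^2|\nabla p|^2$. We apply Schauder estimates to $(\cL+2qh)(p-c)=-2qhc$. By lemma \ref{l:harnack}, they give $|p-c|+\omega\lesssim t+qh|c|$ at $x$. Thus
\[
(p^2+\omega^2)\omega^2(x)\lesssim\int_Bp^2|\nabla p|^2+qhp^4 .
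\]
Multiplying by $h^2(x)$, which is comparable to $h^2$ on $B$, and integrating proves \eqref{omega}.

\underline{Proof of (a)}. The normal derivative $\sigma:=N\cdot\nabla p$ satisfies $|\sigma|+|\nabla\sigma|\lesssim\omega$. Differentiating $\Delta p=4v\sigma-2qhp$ and using lemma \ref{l:harnack}, we find
\begin{equation}\label{sigma}
\cL\sigma=4h\sigma+O(\sqrt q\,\omega+q|p|).
\end{equation}
Let $\chi=(1-|z|/K)_+$. Testing \eqref{sigma} with $\chi h^2\sigma^3$ and using \eqref{omega} gives
\[
\int\chi h^3\sigma^4\le\big(C/K+o(1)\big)I .
\]
Since $K$ is arbitrary, the integral of $\sigma^4$ over each fixed collar is $o(I)$. Testing next with $\chi h^2p^2\sigma$ gives
\[
\int\chi h^2p^2\big(|\nabla\sigma|^2+4h\sigma^2\big)\le\big(C/K+o(1)\big)I+C\int\chi h^2|\sigma||p|\omega^2 .
\]
The last term is $o(I)$ by H\"older's inequality, \eqref{omega}, and the bound on $\sigma^4$. So the integral of $p^2|\nabla\sigma|^2$ over each fixed collar is $o(I)$ as well. Now
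\[
\Div\big(p^2|\nabla p|^2N\big)=2p\sigma|\nabla p|^2+2p^2\nabla p\cdot\nabla\sigma+O\big(|D^2z|\,p^2|\nabla p|^2\big),
\]
and the right-hand side is $o(I)$ in $L^1$ of each fixed collar. By the divergence theorem, $\int_{\{z=\tau\}}p^2|\nabla p|^2|N|$ is independent of $\tau$ up to $o(I)$. By \eqref{pid} it is $\lesssim I$. This proves (a) and the bound $I_\Sigma\lesssim I$.

\underline{Proof of (b)}. On a component $x_n=\gamma(y)$ of $\Sigma$ we have $p=-w\,\partial_e\gamma$. So $p$ has mean zero on $T$ with respect to the weight $1/|w|\sim1$. If $c|c|$ is the average of $p|p|$ over $T$, it follows that
\[
\int_Tp^4\lesssim\int_T|p-c|^4\lesssim\int_T\big(p|p|-c|c|\big)^2\le\lambda_T^{-1}\int_T\big|\nabla(p|p|)\big|^2 .
\]
Lemma \ref{l:T} with $\eta=p|p|$ now gives $\int_\Sigma qp^4\lesssim I_\Sigma$. By lemma \ref{l:tail} with $\eta=p^2$, half of $I$ comes from a fixed collar. Along its flow lines $q$ varies by a bounded factor and is $o(1)$. Integrating $\nabla(p^2)$ along these lines and using \eqref{pid}, we get $I\lesssim\int_\Sigma qp^4+o(I)$. Hence $I\lesssim I_\Sigma$.

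\underline{Proof of (c)}. We use \eqref{green} with $\alpha=1$ and $\eta=p^2$. Its right-hand side is $o(I)$, because $\sup_\Omega qh\to0$. By \eqref{eqs} and \eqref{Lh},
\[
q\cL h-h\cL q=-6qh(1-3v^2)+2h|D^2z|^2+O\big(qh(q+|s|)\big).
\]
It therefore suffices to show that $\int h^3(|D^2z|^2+q^2)p^4=o(I)$. By lemmas \ref{l:harnack} and \ref{l:tail}, we may restrict the integral to a fixed collar. There $q^2+|\nabla w|^2=o(q)$ by \eqref{gradw}. Finally, testing $\cL N'=-2qhN'$ with $h^2p^4N'$ and using \eqref{tilt} gives
\[
\int h^2p^4|\nabla N'|^2\lesssim\sup|N'|^2\,I=o(I).\qedhere
\]
\end{proof}

\section{The stability threshold for lamellae}\label{s:top}
\begin{proof}[Proof of theorem \ref{t:top}]
\underline{Step 1}. Consider lamellae of mean $m$ that are stable under one-dimensional variations and whose rescaled period $P=\ell/|k|$ tends to infinity. Section \ref{s:local} applies with $d=1$. In particular $s\to0$ and $P=(1+o(1))L/(\sqrt2|k|)$.

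Let $D_\pm$ be the lengths of the intervals $\{\pm z>0\}$, and let $z_\pm$ be the extreme values of $z$. By \eqref{decay}, $D_\pm=(1\pm m+o(1))P/2$. We have $|z'|\le1$. Moreover, for every $\eps>0$ there is $M$ such that $h''\ge(4-\eps)h$ where $|z|\ge M$. These two facts give $|z_\pm|=(1+o(1))D_\pm/2$.

By \eqref{eqs}, $(h^2q)'=-2sh^2z'$. So $q$ has the same value $q_0$ at both zeros of $z$, and
\[
h^2q=q_0-2s\int_0^z\sech^4\tau\,d\tau .
\]
At $z_\pm$ we have $q=1$, and hence $\sech^4z_\pm=q_0\mp(\frac43+o(1))s$. It follows that $q_0\sim\max_\pm\sech^4z_\pm$ and
\begin{equation}\label{q0}
|s|+h^2q\lesssim q_0,\qquad\log\frac1{q_0}=(1-|m|+o(1))\frac{L}{\sqrt2\,|k|}.
\end{equation}
In particular $s^2P\to0$, so that
\begin{equation}\label{elam}
E(u)=(2c_0+o(1))|k|L^{d-1}.
\end{equation}

\underline{Step 2}. For stable lamellae, $P\to\infty$ by proposition \ref{p:local}. Lemma \ref{l:T} with $\eta=1$ gives $q_0\lesssim\lambda_k$. By \eqref{q0}, $\Theta_k\ge1-o(1)$.

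\underline{Step 3}. Conversely, let $\Theta_k\ge1+\delta$. Then $L/|k|\to\infty$ by \eqref{mink}. Let $U$ minimize the one-dimensional energy among functions of period $L/|k|$ and mean $m$. Its energy is bounded, so it is nonconstant, and it defines a lamella by step 5 in the proof of proposition \ref{p:lam}. By \eqref{q0}, $q_0\ll\lambda_T$.

Given $\psi$ with $\int h\psi=0$, let $\psi_0$ be its average over the translates of $T$ and let $\psi_1=\psi-\psi_0$. Then $Q(h\psi)=Q(h\psi_0)+Q(h\psi_1)$, and the first term is nonnegative by minimality. Consider a segment $\Gamma$ in the direction $\pm n$ from a zero of $z$ to a neighboring extremum. Since $h$ decreases along $\Gamma$, for $x\in\Gamma$ we have
\[
\psi_1(x)^2\lesssim\int_\Gamma h^2\psi_1^2+\frac P{h(x)^2}\int_\Gamma h^2|\partial_n\psi_1|^2 .
\]
By \eqref{q0}, $\int_\Gamma qh^3\lesssim q_0$ and $qh\lesssim\sqrt{q_0}$. Therefore
\[
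\int qh^3\psi_1^2\lesssim q_0\int h^2\psi_1^2+P^2\sqrt{q_0}\int h^2|\partial_n\psi_1|^2=o(1)\int h^2|\nabla\psi_1|^2,
\]
where we used the Poincar\'e inequality on $T$. By \eqref{Qh}, the lamella is stable.

\underline{Step 4}. Set
\[
k_*:=\frac{(d-1)(1-|m|)}{2\sqrt2\,d}\,\frac L{\log L}.
\]
If $|k|\ge L/\log^2L$, then \eqref{mink} gives $\log(1/\lambda_k)\ge(\frac{2d}{d-1}+o(1))\log L$. By step 2, every stable lamella thus has $|k|\le(1+o(1))k_*$.

For the converse take $k=(1,j,\dots,j^{d-1})$ with a large integer $j$. Then $k^\perp$ is spanned by the integer vectors $je_i-e_{i+1}$, so $\lambda_k\gtrsim(jL)^{-2}$. Given $\eps>0$, we choose $j$ so that $|k|=(1-\eps+o(1))k_*$. Then $\Theta_k\ge(1-\eps)^{-1}+o(1)$, and step 3 provides a stable lamella with this normal.

By theorem \ref{t:main}, all nonuniform stable states other than lamellae have energy $O(L^{d-1})$. By \eqref{elam}, the supremum of the energy is therefore $(2c_0+o(1))k_*L^{d-1}$, which is \eqref{top}.
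\end{proof}

\end{document}
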